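\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\title[Directional maximal functions]{Directional maximal functions in the Heisenberg group \\ via wave envelopes and almost orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
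\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Let $V$ be an arbitrary set of $N$ horizontal directions in the first Heisenberg group $\He$. Let $M_V$ be the maximal operator formed by the averages over segments of all lengths with directions in $V$. We prove that
\[ \|M_V\|_{L^p(\He)\to L^p(\He)} \lesssim_{p,\epsilon} N^{\max\{0,(3-p)/(2p)\}+\epsilon}, \qquad 1<p\le\infty. \]
The exponent is sharp for every $p$. For $p=2$, we also determine the norm for each individual set $V$, up to a power of $\log N$.

The proof has two parts. An almost orthogonality argument in $L^2$ removes all frequencies except those in a range depending polynomially on $N$, no matter how the directions cluster. The remaining frequencies are treated by the wave envelope estimate of Guth, Wang, and Zhang, applied in the space of horizontal lines.
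\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $a\in\R$, and let $Z_a=X+aY$ be the left-invariant horizontal vector field with slope $a$ in the first Heisenberg group $\He$. The definitions are in Section \ref{s:prelim}. In coordinates, the integral curves of $Z_a$ are the \emph{horizontal lines}
\begin{equation}\label{flow}
s\mapsto (x,y,t)\cdot\exp(sZ_a)=\big(x+s,\;y+as,\;t+ys+\tfrac12as^2\big).
\end{equation}
A finite set of slopes $V\subset\R$ gives rise to the \emph{directional maximal function}
\[ M_Vf(q):=\max_{a\in V}\,\sup_{r>0}\frac1{2r}\int_{-r}^r|f(q\cdot\exp(sZ_a))|\,ds,\qquad q\in\He. \]
We write $N:=|V|$, and assume that $N\ge2$. The only horizontal direction without a slope is that of $Y$. Including it would add one Hardy--Littlewood operator, and would change nothing below. Summing over the directions shows that the norm of $M_V$ on $L^p$ is $\lesssim_p N^{1/p}$ for $p>1$. How fast can the norm really grow?

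In the Euclidean plane, the answer is classical. The $L^2$-norm is at most logarithmic in $N$. This is due to C\'ordoba \cite{Co} and Str\"omberg \cite{St} for equally spaced directions, and to Katz \cite{Ka} for arbitrary ones. In $\R^3$, one expects the bound $N^\epsilon$ on $L^3$. This would imply the Nikodym and Kakeya maximal estimates, see the survey \cite{DP1}. A proof of the Kakeya maximal estimate in $\R^3$ was recently given in \cite{OAI}, but its loss depends on the separation of the directions rather than their number. As far as we know, the problem for arbitrary directions in $\R^3$ remains open. On $L^2(\R^3)$, the growth is known to be essentially $N^{1/4}$, see Demeter \cite{De} and Di Plinio and Parissis \cite{DP2}.

The horizontal directions in $\He$ form a circle, so one might expect planar behaviour. Kim \cite{Ki} discovered that this is not the case. He studied the maximal function over rectangles of eccentricity $N$ in horizontal planes, which corresponds to equally spaced directions, and showed that its $L^2$-norm is essentially $N^{1/4}$. This leaves two problems: to find the growth on the other $L^p$-spaces, and to find a counterpart of Katz's theorem for arbitrary directions. Our main result solves both, up to a factor $N^\epsilon$:

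\begin{thm}\label{main} Let $1<p\le\infty$ and $\epsilon>0$. Then, for every set $V$ of $N$ slopes,
\begin{equation}\label{mainIneq}
\|M_Vf\|_{L^p(\He)}\lesssim_{p,\epsilon}N^{\max\{0,\frac{3-p}{2p}\}+\epsilon}\|f\|_{L^p(\He)}.
\end{equation}
In particular, the norm of $M_V$ on $L^3(\He)$ is $\lesssim_\epsilon N^\epsilon$.
\end{thm}

The exponent is sharp for all $p$. For arbitrary sets $V$, we are not aware of any earlier improvement over $N^{1/p}$. The closest results beyond $L^2$ concern Euclidean $\delta$-tubes of unit length around horizontal lines, also known as $SL_2$-lines. Katz, Wu, and Zahl \cite{KWZ} proved a Kakeya estimate for such tubes, and Green, Harris, and Ou \cite{GHO} obtained the sharp maximal version. Estimates of this kind, like the one in \cite{OAI}, lose a factor $\delta^{-\epsilon}$. In Theorem \ref{main}, the segments have all lengths and no thickness, and the gaps in $V$ can be arbitrarily small compared to $1/N$. A different maximal operator, associated with Kor\'anyi tubes, was studied by F\"assler, Pinamonti, and Wald \cite{FPW}.

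On $L^2$, we can tell which sets of directions cause polynomial growth. Write $|A|_\delta$ for the largest cardinality of a $\delta$-separated subset of $A\subset\R$, and define
\[ D(V):=\sup\big\{\delta^{1/2}\,|V\cap I|_{\delta|I|}: I\subset\R\text{ a bounded interval},\ 0<\delta\le1\big\}. \]
Note that $1\le D(V)\lesssim N^{1/2}$.

\begin{thm}\label{mainL2} For every set $V$ of $N$ slopes,
\[ D(V)^{1/2}\lesssim\|M_V\|_{L^2(\He)\to L^2(\He)}\lesssim(\log N)^4D(V)^{1/2}. \]
\end{thm}

Thus the $L^2$-norm is polylogarithmic, as in the plane, when $V$ is at most $\frac12$-dimensional at all scales and locations.

Theorem \ref{main} also gives $L^p$-bounds for Kim's operator
\[ \mathcal K_Nf(q):=\sup_{\mathcal R}\frac1{|\mathcal R|}\int_{\mathcal R}|f(q\cdot\exp(uX+vY))|\,du\,dv. \]
Here $\mathcal R\subset\R^2$ ranges over the rectangles centred at the origin whose side lengths have ratio $N$.

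\begin{cor}\label{corKim} The inequality \eqref{mainIneq} holds with $\mathcal K_N$ in place of $M_V$. \end{cor}

\subsection{Sharpness of the results}\label{s:sharp}
Assume that $V\cap[0,1]$ contains $n$ points which are $\delta$-separated, and write $\rho:=(\delta/20)^{1/2}$. Let $f$ be the indicator function of the box $\{|x|\le\rho,\ |y|\le2\rho,\ |t|\le3\rho^2\}$. For each of the $n$ slopes $a$, set
\[ \Omega_a:=\big\{(x,\,b+ax,\,c+bx+\tfrac12ax^2):\tfrac12\le x\le1,\ |b|\le\rho,\ |c|\le\rho^2\big\}. \]
The line of slope $a$ through a point of $\Omega_a$ stays in the box for $|x|\le\rho$. Hence $M_Vf\gtrsim\rho$ on $\Omega_a$. The sets $\Omega_a$ have measure $2\rho^3$. They are disjoint, because on $\Omega_a$ the function $2(xy-t)/x^2=a-2c/x^2$ differs from $a$ by less than $\delta/2$. Therefore
\begin{equation}\label{lower}
\|M_V\|_{L^p\to L^p}\gtrsim\big(\delta^{(p-1)/2}\,n\big)^{1/p}.
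\end{equation}
For equally spaced slopes, \eqref{lower} gives the lower bound $N^{(3-p)/(2p)}$. The norm of $M_V$ is invariant under affine changes of $V$, see Section \ref{s:prelim}. So \eqref{lower} also proves the first inequality in Theorem \ref{mainL2}.

Some loss in $N$ is necessary for all $p<\infty$. Indeed, testing on functions which are independent of $t$ on a long interval shows that the norm of $M_V$ dominates that of the planar operator, and the latter is unbounded by Besicovitch's construction. We do not decide whether $N^\epsilon$ can be replaced by a power of $\log N$.

\subsection{Proof outline for Theorem \ref{main}}
We decompose $f$ dyadically in the frequencies $\eta$ and $\lambda$ dual to $y$ and $t$. Consider the averages of length $r$ of one piece. Modulo the automorphisms of $\He$, the only parameter is $\rho\sim|\eta|/(r|\lambda|)$. Regarded as a function of the line, the average has Fourier support in the $\rho^2$-neighbourhood of a cone. Here we use the duality between points of $\He$ and light rays in $\R^3$. It is implicit in the work of Liu \cite{Li}. F\"assler and Orponen \cite{FO} formulated it, and combined it with the Kakeya estimate of Guth, Wang, and Zhang \cite{GWZ}. In Section \ref{s:GWZ}, we apply the wave envelope estimate from \cite{GWZ} after discarding the heavy envelopes, a form of the pruning in \cite{GMW}. The discarded part is controlled by $M_V$ itself. The result is an $L^3$-estimate with loss $\rho^{-\epsilon}$, times a small power of the norm we are trying to bound.

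The main difficulty is to reduce to the range $\rho\ge N^{-C}$, and to sum the pieces. We arrange $V$ into a tree of intervals of depth $\log_2N$. This combines repeated halving, as in \cite{ASV}, with lacunary decompositions, as in \cite{NSW}. In the plane, distant intervals of one generation correspond to disjoint frequency sectors. In $\He$, the fields $X$ and $Y$ do not commute, and the sectors overlap near their common vertex. However, there are two mechanisms which give orthogonality. If $|\lambda|$ is small compared to the area of the relevant part of a sector, the fields almost commute. If $|\lambda|$ is large, the uncertainty principle makes averages in different directions almost orthogonal. Both mechanisms gain a power, and there are only $N$ directions. So only a transition region of size $N^C$ remains, and there the estimate of Section \ref{s:GWZ} applies. The details are in Section \ref{s:reduction}.

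\section{Preliminaries on the Heisenberg group}\label{s:prelim}

We use polarised coordinates. Thus $\He$ is $\R^3$ with the product
\[ (x,y,t)\cdot(x',y',t')=(x+x',\,y+y',\,t+t'+yx'). \]
Replacing $t$ by $\frac12xy-t$ gives the usual symmetric model, in which the curves \eqref{flow} are straight lines. Lebesgue measure is invariant under left and right translations. The left-invariant vector fields are spanned by $X=\partial_x+y\partial_t$, $Y=\partial_y$, and $T=\partial_t$, and $[Y,X]=T$. Implicit constants never depend on $V$.

The maps
\begin{equation}\label{auto}
(x,y,t)\mapsto(\alpha x,\beta y,\alpha\beta t)\quad\text{and}\quad(x,y,t)\mapsto(x,\,y+cx,\,t+\tfrac12cx^2)
\end{equation}
are automorphisms for $\alpha,\beta>0$ and $c\in\R$. They act on slopes by $a\mapsto\beta a/\alpha$ and $a\mapsto a+c$. These changes of $V$ preserve $D(V)$ and all the norms of $M_V$. We abbreviate
\[ \cN(V):=\|M_V\|_{L^3\to L^{3,\infty}},\qquad\text{so that}\qquad 1\lesssim\cN(V)\lesssim N. \]
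Let $M_a:=M_{\{a\}}$. Let $\fS$ be the composition of the Hardy--Littlewood operators in the variables $y$ and $t$. Both $M_a$ and $\fS$ are bounded on $L^p$ for $p>1$, uniformly in $a$.

We write $\bZ_a=-iZ_a$, $\bY=-iY$, and $\bT=-iT$ for the self-adjoint generators of the flows. If $F(\xi)=\int e^{is\xi}\,d\nu(s)$, then
\[ F(\bZ_a)f(q)=\int f(q\cdot\exp(sZ_a))\,d\nu(s). \]
Functions of $(\bY,\bT)$ are ordinary Fourier multipliers in $(y,t)$. We denote the dual variables by $(\eta,\lambda)$.

Fix an even Schwartz function $\varphi\ge0$ which is positive on $[-1,1]$, and whose Fourier transform $m$ is supported in $[-1,1]$. Set
\[ A_{a,r}:=m(r\bZ_a). \]
For $f\ge0$, we have $M_Vf\lesssim\max_{a\in V}\sup_{r\in2^\Z}A_{a,r}f$. Fix also an even function $\chi\in C_c^\infty([-2,2])$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $\psi(\xi):=\chi(\xi)-\chi(2\xi)$, and
\[ q_{r,h}(\eta,\lambda):=\chi(rh\eta)\chi(r^2h\lambda),\qquad r>0,\ h\ge0. \]
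The next lemma says that after smoothing by $q_{r,h}$, slopes at distance $\lesssim h$ are indistinguishable.

\begin{lemma}\label{l:dom} If $|a-b|\le202h$, then $|A_{a,r}\,q_{r,h}(\bY,\bT)f|\lesssim M_b\fS f$. \end{lemma}

\begin{proof} The case $h=0$ is clear. If $h>0$, the kernel of $q_{r,h}(\bY,\bT)$ is an $L^1$-normalised Schwartz function adapted to a rectangle of dimensions $rh\times r^2h$. By \eqref{flow}, the points $q\cdot\exp(rsZ_a)$ and $q\cdot\exp(rsZ_b)$ differ by $(0,O(rh|s|),O(r^2hs^2))$. Hence
\[ |q_{r,h}(\bY,\bT)f(q\cdot\exp(rsZ_a))|\lesssim(1+|s|)^6\,\fS f(q\cdot\exp(rsZ_b)). \]
Integrate this against $\varphi(s)\,ds$. \end{proof}

\begin{definition}[Localised functions] Let $j,k\in\Z$. A Schwartz function on $\He$ is \emph{$(j,k)$-localised} if its Fourier transform in $(y,t)$ is supported in
\[ \{2^{j-1}\le|\eta|\le2^{j+1},\ 2^{k-1}\le|\lambda|\le2^{k+1}\}. \]
\end{definition}

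For any Schwartz function $f$, the pieces $f_{j,k}:=\psi(2^{-j}\bY)\psi(2^{-k}\bT)f$ are $(j,k)$-localised. Interpolation between $L^2$ and $L^\infty$ gives
\begin{equation}\label{LP}
\sum_{j,k\in\Z}\|f_{j,k}\|_p^p\lesssim\|f\|_p^p,\qquad 2\le p<\infty.
\end{equation}

\section{Localised functions and the space of horizontal lines}\label{s:lines}

The goal of this section and the next one is the following estimate.

\begin{proposition}\label{p:box} Let $f$ be $(j,k)$-localised, and let $r\in2^\Z$. Then
\begin{equation}\label{box2}
\Big\|\max_{a\in V}|A_{a,r}f|\Big\|_{L^2}\lesssim D(V)^{1/2}\|f\|_2,
\end{equation}
and for every $\epsilon>0$,
\begin{equation}\label{box3}
\Big\|\max_{a\in V}|A_{a,r}f|\Big\|_{L^{3,\infty}}\lesssim_\epsilon(1+r2^{k-j})^\epsilon\,\cN(V)^{1/4}\|f\|_3.
\end{equation}
\end{proposition}

\subsection{Normalisation}
Split $\varphi$ into its parts on $\{|s|\le1\}$ and $\{2^{n-1}<|s|\le2^n\}$, $n\ge1$. This writes $A_{a,r}$ as a sum of averages of length $2^nr$, with rapidly decaying coefficients. So it suffices to prove the proposition with $\varphi$ replaced by a measurable function $w$ satisfying $|w|\le\mathbf 1_{[-1,1]}$. By the first automorphism in \eqref{auto}, we may also assume that $r=1$ and $k=0$. We write $\rho:=2^j$. Thus $|\eta|\sim\rho$ and $|\lambda|\sim1$.

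Let $\gamma(x):=(\frac12x^2,x,1)$. A point $z=(a,b,c)\in\R^3$ determines the horizontal line
\[ \ell_z(x):=\big(x,\;z\cdot\gamma'(x),\;z\cdot\gamma(x)\big)=\big(x,\;b+ax,\;c+bx+\tfrac12ax^2\big). \]
The lines through a fixed point of $\He$ correspond to a light ray in the $z$-space, compare \cite[Section 4]{FO}. Fix $x_0\in\R$, and define
\[ g(x,y,t):=w(x)f(x_0+x,y,t),\qquad F(z):=\int g(\ell_z(x))\,dx. \]
By \eqref{flow}, the average of $f$ with slope $a$ at the point $(x_0,b,c)$ equals $F(a,b,c)$. We will estimate $\max_{a\in V}|F(a,b,c)|$ as a function of $(b,c)$, and then integrate in $x_0$. For the last step, note that $\int\|g\|_p^p\,dx_0\le2\|f\|_p^p$.

For an interval $\theta\subset[-1,1]$, write $F_\theta(z):=\int_\theta g(\ell_z(x))\,dx$. Let $g_\theta$ be the restriction of $g$ to $\{x\in\theta\}$.

\begin{lemma}\label{l:Xray} The Fourier transform of $F_\theta$ is supported in the closure of
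\[ \{\lambda\gamma(x)+\eta\gamma'(x):x\in\theta,\ \tfrac12\le|\lambda|\le2,\ |\eta|\le2\rho\}. \]
Moreover, $\|F_\theta\|_2\lesssim\rho^{-1/2}\|g_\theta\|_2$ and $\|F_\theta\|_3\lesssim(|\theta|/\rho)^{1/3}\|g_\theta\|_3$. \end{lemma}

\begin{proof} Let $\hat g$ be the Fourier transform in $(y,t)$. Up to a constant,
\begin{equation}\label{rep}
F_\theta(z)=\int_\theta\iint\hat g(x,\eta,\lambda)\,e^{iz\cdot(\lambda\gamma(x)+\eta\gamma'(x))}\,d\eta\,d\lambda\,dx.
\end{equation}
This proves the first claim. The map $(x,\eta,\lambda)\mapsto\xi=\lambda\gamma(x)+\eta\gamma'(x)$ has Jacobian $|\eta|\sim\rho$. It is at most two-to-one, because $\lambda=\xi_3$, $\eta^2=\xi_2^2-2\xi_1\xi_3$, and $x=(\xi_2-\eta)/\lambda$. The $L^2$-bound now follows from Plancherel's theorem.

Precomposing with a smooth multiplier which equals $1$ on the $(\eta,\lambda)$-support of $g$, we may view $g_\theta\mapsto F_\theta$ as a linear operator acting on arbitrary functions. Its norm is $\lesssim\rho^{-1/2}$ on $L^2$ and $\lesssim|\theta|$ on $L^\infty$. Interpolation gives the $L^3$-bound. \end{proof}

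We will use Bernstein's inequality in the variable $a$: if $u\in L^p(\R)$ has Fourier support in $[-B,B]$, then $\sup|u|^p\lesssim B\int|u|^p$. If $\rho\ge1$, it applies to $F$ with $B\sim\rho$. Together with Lemma \ref{l:Xray}, it shows that
\[ \iint\sup_{a\in\R}|F(a,b,c)|^p\,db\,dc\lesssim\|g\|_p^p,\qquad p\in\{2,3\}. \]
This proves Proposition \ref{p:box} for $\rho\ge1$. From now on, we assume that $\rho<1$. Then $F$ has Fourier support in a ball of radius $\lesssim1$.

\subsection{Proof of \eqref{box2}}
Let $E$ be the set of integers $n$ such that $[n,n+1)$ meets $V$. The reproducing formula for band-limited functions gives
\[ \max_{a\in V}|F(a,b,c)|^2\lesssim\int\sum_{n\in E}|F(n+u,b,c)|^2\,\frac{du}{1+u^2}. \]
So it suffices to bound $\sum_{n\in E}\|F(n+u,\cdot,\cdot)\|_2^2$ uniformly in $u$.

Let $\tilde\psi$ be a smooth cutoff which equals $1$ on the support of $\psi$, and is supported in $\{\frac14\le|v|\le3\}$. By \eqref{rep}, the Fourier transform of $F(a,\cdot,\cdot)$ at $(\xi,\lambda)$ is a constant multiple of
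\[ \int\hat g(x,\xi-\lambda x,\lambda)\,e_a(x)\,dx,\qquad e_a(x):=\tilde\psi\Big(\frac{\xi-\lambda x}\rho\Big)e^{ia(\xi x-\lambda x^2/2)}. \]
Substitute $\xi-\lambda x=\rho v$ and integrate by parts. This gives
\[ |\langle e_a,e_{a'}\rangle|=\frac\rho{|\lambda|}\Big|\int\tilde\psi(v)^2e^{-i(a-a')\rho^2v^2/(2\lambda)}\,dv\Big|\lesssim\rho\,(1+\rho^2|a-a'|)^{-2}. \]
An interval of length $\rho^{-2}$ contains $\lesssim D(V)/\rho$ points of $E$. So the Gram matrix of $(e_{n+u})_{n\in E}$ has norm $\lesssim D(V)$ by Schur's test. It follows that
\[ \sum_{n\in E}\|F(n+u,\cdot,\cdot)\|_2^2\lesssim D(V)\iiint|\hat g(x,\xi-\lambda x,\lambda)|^2\,dx\,d\xi\,d\lambda\sim D(V)\|g\|_2^2. \]
This completes the proof of \eqref{box2}. \qed

\section{Wave envelope estimate of Guth, Wang, and Zhang}\label{s:GWZ}

In this section we prove \eqref{box3}, keeping the notation of Section \ref{s:lines}. The letter $\theta$ now denotes dyadic subintervals of $[-1,1]$ of length $\rho$. The letter $\tau$ denotes dyadic subintervals of length $|\tau|\in[\rho,1]$. Let $x_\tau$ be the centre of $\tau$, and define the norm
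\[ |z|_\tau:=\max\Big\{\frac{\rho^2}{|\tau|^2}|z\cdot\gamma(x_\tau)|,\ \frac{\rho^2}{|\tau|}|z\cdot\gamma'(x_\tau)|,\ \rho^2|z\cdot\gamma''|\Big\}. \]
By Taylor's formula, replacing $x_\tau$ by another point of $\tau$ changes this norm by a bounded factor. In particular, $|z|_\tau\lesssim|z|_\theta$ for $\theta\subset\tau$. The unit ball $U_\tau$ of $|\cdot|_\tau$ is the \emph{wave envelope} of $\tau$. We write $U\parallel U_\tau$ for the elements of a tiling of $\R^3$ by translates of $U_\tau$.

The following is \cite[Theorem 1.3]{GWZ} with $R=\rho^{-2}$, after a linear change of variables. The numerical constants in \eqref{plank} only affect the implicit constant.

\begin{thm}\label{t:GWZ} For each $\theta$, let $H_\theta\in L^2\cap L^\infty(\R^3)$ have Fourier support in the plank
\begin{equation}\label{plank}
\{\lambda\gamma(x_\theta)+\mu\gamma'(x_\theta)+\nu\gamma'':\tfrac14\le|\lambda|\le4,\ |\mu|\le10\rho,\ |\nu|\le10\rho^2\}.
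\end{equation}
Then, for every $\epsilon>0$,
\[ \Big\|\sum_\theta H_\theta\Big\|_4^4\lesssim_\epsilon\rho^{-\epsilon}\sum_\tau\sum_{U\parallel U_\tau}\frac1{|U|}\Big(\int_U\sum_{\theta\subset\tau}|H_\theta|^2\Big)^2. \]
\end{thm}

We have $F=\sum_\theta F_\theta$, and Lemma \ref{l:Xray} shows that
\begin{equation}\label{cubes}
\sum_\theta\|F_\theta\|_3^3\lesssim\|g\|_3^3.
\end{equation}
The averages of the functions $F_\theta$ over envelopes are controlled by one line integral, namely
\[ G(z):=\int_{-1}^1\fS g(\ell_z(x))\,dx. \]

\begin{lemma}\label{l:env} For all $\tau$, $K\ge1$, and $z\in\R^3$,
\[ \frac1{|KU_\tau|}\int_{z+KU_\tau}\sum_{\theta\subset\tau}|F_\theta|\lesssim G(z). \]
\end{lemma}

\begin{proof} Fix $x\in\tau$. The map $z'\mapsto(z'\cdot\gamma'',z'\cdot\gamma'(x),z'\cdot\gamma(x))$ preserves volume. It sends $KU_\tau$ into a box of comparable volume, centred at the origin and parallel to the axes. Its last two components are the differences between the $y$- and $t$-coordinates of $\ell_{z+z'}(x)$ and $\ell_z(x)$. So the average of $|g(\ell_{z+z'}(x))|$ over $z'\in KU_\tau$ is $\lesssim\fS g(\ell_z(x))$. Integrate over $x\in\tau$. \end{proof}

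\begin{lemma}\label{l:prune} Let $\beta,\epsilon>0$, and $\cG:=\{z:G(z)\le\beta\}$. There is a function $H$, with Fourier support in a ball of radius $\lesssim1$, such that
\[ \|H\|_4^4\lesssim_\epsilon\rho^{-5\epsilon}\beta\,\|g\|_3^3\qquad\text{and}\qquad|F-H|\lesssim_\epsilon\rho\sum_\theta|F_\theta|\quad\text{on }\cG. \]
\end{lemma}

\begin{proof} We may assume that $\cG\ne\emptyset$. Let $d_\tau(z)$ be the distance from $z$ to $\cG$ in the norm $|\cdot|_\tau$. Fix a Schwartz function $k\ge0$ on $\R^3$ with integral $1$ and Fourier support in $[-\frac14,\frac14]^3$. Define
\[ k_\theta(z):=\rho^3k\big(z\cdot\gamma(x_\theta),\,\rho z\cdot\gamma'(x_\theta),\,\rho^2z\cdot\gamma''\big),\qquad w_\theta:=\mathbf 1_{\{d_\theta<\rho^{-\epsilon}\}}*k_\theta. \]
Then $0\le w_\theta\le1$. The rapid decay of $k$ gives
\begin{equation}\label{weight}
1-w_\theta\lesssim_\epsilon\rho\ \text{ on }\cG,\qquad w_\theta\lesssim(1+\rho^\epsilon d_\theta)^{-3}\ \text{ on }\R^3.
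\end{equation}
Set $H_\theta:=w_\theta F_\theta$ and $H:=\sum_\theta H_\theta$. The claim about $F-H$ follows from \eqref{weight}.

For $x=x_\theta+u\in\theta$, we have
\[ \lambda\gamma(x)+\eta\gamma'(x)=\lambda\gamma(x_\theta)+(\eta+\lambda u)\gamma'(x_\theta)+(\eta u+\tfrac12\lambda u^2)\gamma''. \]
So, by Lemma \ref{l:Xray} and the choice of $k_\theta$, the Fourier support of $H_\theta$ lies in \eqref{plank}.

Fix $\tau$ and $U\parallel U_\tau$. Let $z_U$ be the centre of $U$, and put $K:=1+d_\tau(z_U)$. There is a point $z\in\cG$ with $U\subset z+2KU_\tau$. By Lemma \ref{l:env}, the average of $\sum_{\theta\subset\tau}|F_\theta|$ over $U$ is $\lesssim K^3\beta$. On the other hand, \eqref{weight} and $d_\theta\gtrsim d_\tau$ show that $w_\theta\lesssim\rho^{-3\epsilon}K^{-3}$ on $U$, for all $\theta\subset\tau$. Therefore
\[ \frac1{|U|}\int_U\sum_{\theta\subset\tau}|H_\theta|\lesssim\rho^{-3\epsilon}\beta. \]
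By the Cauchy--Schwarz inequality,
\[ \frac1{|U|}\Big(\int_U\sum_{\theta\subset\tau}|H_\theta|^2\Big)^2\lesssim\rho^{-3\epsilon}\beta\int_U\sum_{\theta\subset\tau}|F_\theta|^3. \]
We sum over $U$ and $\tau$, using \eqref{cubes}. There are $\lesssim_\epsilon\rho^{-\epsilon}$ possible lengths $|\tau|$, so Theorem \ref{t:GWZ} yields the bound for $\|H\|_4^4$. \end{proof}

\begin{proof}[Proof of \eqref{box3}] Let $\alpha>0$. Apply Lemma \ref{l:prune} with $\beta:=B\alpha$, where $B:=\cN(V)^{3/4}$. If $|F(z)|>\alpha$, then one of the following holds:
\[ G(z)>B\alpha,\qquad|H(z)|>\alpha/2,\qquad\rho\sum_\theta|F_\theta(z)|\gtrsim_\epsilon\alpha. \]
By Bernstein's inequality, the set of $(b,c)$ for which the second option holds for some $a\in\R$ has measure
\[ \lesssim\alpha^{-4}\|H\|_4^4\lesssim_\epsilon\rho^{-5\epsilon}B\alpha^{-3}\|g\|_3^3. \]
There are $2/\rho$ intervals $\theta$. So, by Bernstein's inequality and \eqref{cubes}, the corresponding set for the third option has measure $\lesssim_\epsilon\alpha^{-3}\|g\|_3^3$. For the first option, note that
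\[ G(a,b,c)\le2M_V(\fS f)(x_0,b,c),\qquad a\in V. \]
Integrating in $x_0$, we find that the maximal average of $f$ exceeds $\alpha$ on a set of measure
\[ \lesssim_\epsilon\big(B^{-3}\cN(V)^3+\rho^{-5\epsilon}B\big)\alpha^{-3}\|f\|_3^3\lesssim\rho^{-5\epsilon}\cN(V)^{3/4}\alpha^{-3}\|f\|_3^3. \]
Since $\epsilon>0$ was arbitrary, this proves \eqref{box3}, and hence Proposition \ref{p:box}. \end{proof}

\section{Reduction to localised functions}\label{s:reduction}

In this section, either $p=2$ and $\fX=L^2(\He)$, or $p=3$ and $\fX=L^{3,\infty}(\He)$. In both cases $\fX$ has an equivalent norm, and
\begin{equation}\label{supsum}
\Big\|\sup_i|u_i|\Big\|_\fX^p\le\sum_i\|u_i\|_\fX^p.
\end{equation}
We set $R:=N^8$.

\begin{thm}\label{t:red} Let $K\ge1$. Assume that
\[ \Big\|\max_{a\in V}|A_{a,r}f|\Big\|_\fX\le K\|f\|_p \]
whenever $f$ is $(j,k)$-localised, $r\in2^\Z$, and $R^{-4}\le r2^{k-j}\le R^4$. Then
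\[ \|M_V\|_{L^p\to\fX}\lesssim(\log N)^4K. \]
\end{thm}

It suffices to bound $\max_{a\in V}\sup_r|A_{a,r}f|$ for Schwartz functions $f$. We may restrict $r$ to a finite subset of $2^\Z$, as long as the estimates do not depend on this subset.

\subsection{A tree of intervals}

\begin{lemma}\label{l:tree} There are families $\cJ_0,\dots,\cJ_n$, with $n\le\log_2N$, each consisting of disjoint intervals which meet $V$, and there are sets $B_J\subset\overline J$ with $|B_J|\le3$, such that the following hold.
\begin{enumerate}
\item $\cJ_0=\{J_0\}$, and $V\subset J_0$.
\item If $J\in\cJ_i$ and $a\in V\cap J$, then either $a\in B_J$, or $a$ lies in an interval $J'\in\cJ_{i+1}$ with $J'\subset J$ and $\dist(a,B_J)\le202|J'|$.
\item If $J\in\cJ_i$, then all but $O(1)$ intervals $\tilde J\in\cJ_i$ satisfy
\begin{equation}\label{sep}
\dist(J,\tilde J)\ge10\max\{|J|,|\tilde J|\}.
\end{equation}
\end{enumerate}
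\end{lemma}

\begin{proof} Let $J_0\supset V$ be a bounded half-open interval. We use the dyadic grid of $J_0$. Given $J\in\cJ_i$, let $B_J$ consist of the two endpoints of $J$ and a median of $V\cap J$. By a median, we mean a point of $V\cap J$ with at most half of $V\cap J$ strictly on either side. The maximal dyadic intervals $J'\subset J$ with $\dist(J',B_J)\ge100|J'|$ partition $J\setminus B_J$. By maximality, $\dist(J',B_J)\le201|J'|$. Those intervals $J'$ which meet $V$ are the \emph{children} of $J$, and $\cJ_{i+1}$ consists of all the children of intervals in $\cJ_i$. A child contains at most half of $V\cap J$, so the process stops after at most $\log_2N$ steps. Properties (1) and (2) are clear.

An interval $J$ is at distance $\ge100|J|$ from the complement of its parent. So \eqref{sep} holds if $J$ and $\tilde J$ have different parents. Suppose that they have the same parent $I$, that $|\tilde J|\le|J|$, and that \eqref{sep} fails. Then $201|\tilde J|\ge\dist(\tilde J,B_I)\ge89|J|$. So the two intervals have comparable lengths, and their distance is at most comparable to these lengths. This proves (3). \end{proof}

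For $J\in\cJ_i$ and $a\in V\cap J$, write $h:=|J|$. Write $h':=0$ if $a\in B_J$, and $h':=|J'|$ otherwise, where $J'$ is the child containing $a$. Define
\[ \sigma=\sigma_{J,a,r}:=q_{r,h'}-q_{r,h}. \]
Since $q_{r,0}\equiv1$, summing over the intervals of the tree which contain $a$ gives
\begin{equation}\label{tele}
A_{a,r}=A_{a,r}\,q_{r,|J_0|}(\bY,\bT)+\sum_{J\ni a}A_{a,r}\,\sigma_{J,a,r}(\bY,\bT).
\end{equation}
The first term is bounded by $M_b\fS$, for any fixed $b\in J_0$, by Lemma \ref{l:dom}.

The transition region mentioned in the introduction is described by the symbol
\[ \pi=\pi_{r,h}(\eta,\lambda):=\chi(R^{-2}rh\eta)\big[\chi(R^{-1}r^2h\lambda)-\chi(Rr^2h\lambda)\big]. \]
We decompose $\sigma=\sigma^{\rm out}+\sigma^{\rm low}+\sigma^{\rm in}$, where
\[ \sigma^{\rm out}:=\sigma\cdot(1-\pi),\qquad\sigma^{\rm low}:=\sigma\cdot\pi\cdot\chi(R^2rh\eta),\qquad\sigma^{\rm in}:=\sigma\cdot\pi\cdot(1-\chi(R^2rh\eta)). \]
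Each of these is a signed sum of boundedly many products of boundedly many factors $\chi(c\eta)$ and $\chi(c\lambda)$, $c\ge0$. So each is the Fourier transform of a measure of mass $\lesssim1$, and satisfies
\begin{equation}\label{symb}
|\partial_\eta^u\partial_\lambda^v\sigma^*|\lesssim_{u,v}|\eta|^{-u}|\lambda|^{-v},\qquad *\in\{{\rm out},{\rm low},{\rm in}\}.
\end{equation}
For a fixed generation $i$, define
\[ \mathcal M^*f:=\max_{J\in\cJ_i}\,\max_{a\in V\cap J}\,\sup_r\big|A_{a,r}\,\sigma^*_{J,a,r}(\bY,\bT)f\big|. \]
All three operators have norm $\lesssim1$ on $L^\infty$. We will show that
\begin{equation}\label{three}
\|\mathcal M^{\rm out}f\|_2+\|\mathcal M^{\rm low}f\|_2\lesssim\|f\|_2,\qquad\|\mathcal M^{\rm in}f\|_\fX\lesssim(\log N)^3K\|f\|_p.
\end{equation}
By interpolation, the first bound also holds on $L^3$. Since there are $\lesssim\log N$ generations, \eqref{tele} and \eqref{three} imply Theorem \ref{t:red}.

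\subsection{Almost orthogonality outside the transition region}
The Fourier transform in $t$ decomposes $L^2(\He)$ into fibres $L^2(\R^2)$, indexed by $\lambda\ne0$. All our convolution operators preserve the fibres, and $\bT$ acts on a fibre as the scalar $\lambda$. We write $\|\cdot\|_\lambda$ for the operator norm on the fibre. Abbreviate
\[ P_{J,a,r}:=A_{a,r}\,\sigma^{\rm out}_{J,a,r}(\bY,\bT). \]
The next lemma is the core of the reduction.

\begin{lemma}\label{l:off} Assume that $J,\tilde J$ satisfy \eqref{sep}. Let $a\in V\cap J$ and $\t a\in V\cap\tilde J$. Then
\[ \sum_{r,\tilde r\in2^\Z}\big\|P_{J,a,r}P_{\tilde J,\tilde a,\tilde r}^*\big\|_\lambda\lesssim R^{-1/4},\qquad\lambda\ne0. \]
\end{lemma}

\begin{proof} Fix $\lambda$. Write
\[ d:=|a-\tilde a|\ge10\max\{h,\tilde h\},\qquad\kappa:=r^2h|\lambda|,\qquad\tilde\kappa:=\tilde r^2\tilde h|\lambda|. \]
On the fibre, the operator to be estimated is
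\[ O:=m(r\bZ_a)\,\Delta(\bY)\,m(\tilde r\bZ_{\tilde a}),\qquad\Delta(\eta):=\sigma^{\rm out}_{J,a,r}(\eta,\lambda)\,\sigma^{\rm out}_{\tilde J,\tilde a,\tilde r}(\eta,\lambda). \]
The function $\Delta$ is the Fourier transform of a measure of mass $\lesssim1$. So the uncertainty principle in Lemma \ref{l:unc} gives
\begin{equation}\label{est1}
\|O\|_\lambda\lesssim(|\lambda|\,d\,r\tilde r)^{-1/2}\le(\kappa\tilde\kappa)^{-1/4}.
\end{equation}

For small $\kappa$ we need another estimate. Write $e(\kappa):=\min\{\kappa,2/R\}$. If $\kappa<R$, then $\sigma^{\rm out}_{J,a,r}(\cdot,\lambda)$ vanishes for $|\eta|\le L_r$, where
\[ L_r:=\begin{cases}(rh)^{-1},&\kappa<2/R,\\ R^2(rh)^{-1},&2/R\le\kappa<R.\end{cases} \]
Indeed, in the first case $q_{r,h}=q_{r,h'}=1$ for these $\eta$, and in the second case $\pi=1$. In both cases,
\begin{equation}\label{Lr}
r^{-1}\le hL_r\qquad\text{and}\qquad|\lambda|\le e(\kappa)\,hL_r^2.
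\end{equation}
If $\tilde\kappa<R$, we define $\tilde L_{\tilde r}$ in the same way. We claim that
\begin{equation}\label{est2}
\tilde\kappa<R\quad\Longrightarrow\quad\|O\|_\lambda\lesssim e(\tilde\kappa).
\end{equation}

Assume that $\tilde\kappa<R$. Put $L:=\max\{L_r,\tilde L_{\tilde r}\}$ if $\kappa<R$, and $L:=\tilde L_{\tilde r}$ otherwise. Then $\Delta$ vanishes on $[-L,L]$. Moreover,
\begin{equation}\label{narrow}
\max\{r^{-1},\tilde r^{-1}\}\le dL/10.
\end{equation}
This is immediate from \eqref{Lr}, except for the bound on $r^{-1}$ when $\kappa\ge R$. In that case, the second inequality in \eqref{Lr}, applied to $\tilde J$, gives
\[ r^{-2}\le|\lambda|h/R\le2h\tilde hL^2/R^2\le(dL/10)^2. \]

Now write $\Delta=\sum_{l\ge0}\Delta_l$, where $\Delta_l(\eta):=\Delta(\eta)\psi(\eta/(2^lL))$. Set $\varrho_l:=2^lLd/10$. By \eqref{narrow}, multiplying $m(r\bZ_a)$ by $\chi(\bZ_a/\varrho_l)$ does not change it. The same is true for $m(\tilde r\bZ_{\tilde a})$ and $\chi(\bZ_{\tilde a}/\varrho_l)$. Hence
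\[ \|O\|_\lambda\lesssim\sum_{l\ge0}\big\|\chi(\bZ_a/\varrho_l)\,\Delta_l(\bY)\,\chi(\bZ_{\tilde a}/\varrho_l)\big\|_\lambda. \]
The product
\[ \chi\big((\xi+a\eta)/\varrho_l\big)\,\Delta_l(\eta)\,\chi\big((\xi+\tilde a\eta)/\varrho_l\big) \]
vanishes for all $(\xi,\eta)\in\R^2$. This is because the outer factors force $|\eta|\le4\varrho_l/d=\frac25\,2^lL$, while the middle one forces $|\eta|\ge\frac12\,2^lL$. By \eqref{symb}, the functions $\Delta_l(2^lL\,\cdot)$ are uniformly smooth, and they are supported in $[-2,2]$. So Lemma \ref{l:comm} applies, and gives
\[ \|O\|_\lambda\lesssim\sum_{l\ge0}|\lambda|\Big(\frac1{\varrho_l2^lL}+\frac d{\varrho_l^2}\Big)\lesssim\frac{|\lambda|}{dL^2}\le e(\tilde\kappa). \]
This proves \eqref{est2}. By symmetry, $\|O\|_\lambda\lesssim e(\kappa)$ if $\kappa<R$.

Finally, define $\omega(\kappa):=\kappa^{-1/8}$ for $\kappa\ge R$, and $\omega(\kappa):=e(\kappa)^{3/8}$ for $\kappa<R$. Then
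\[ \|O\|_\lambda\lesssim\omega(\kappa)\,\omega(\tilde\kappa). \]
If $\kappa,\tilde\kappa\ge R$, this follows from \eqref{est1}. If $\kappa,\tilde\kappa<R$, it follows from the geometric mean of \eqref{est2} and its symmetric version. If $\tilde\kappa<R\le\kappa$, take the geometric mean of \eqref{est1} and \eqref{est2}, and use $\tilde\kappa\ge e(\tilde\kappa)$. The last case is symmetric. As $r$ ranges over $2^\Z$, the numbers $\kappa$ form a geometric progression with ratio $4$. Hence
\[ \sum_r\omega(\kappa)\lesssim R^{-1/8}+R^{-3/8}\log R\lesssim R^{-1/8}, \]
and the lemma follows. \end{proof}

\begin{proof}[Proof of \eqref{three} for $\mathcal M^{\rm out}$] For each $J\in\cJ_i$, fix a measurable partition of $\He$ into sets $E_{J,a,r}$, $a\in V\cap J$. Consider the linearised operator
\[ S_J:=\sum_{a,r}\mathbf 1_{E_{J,a,r}}P_{J,a,r}. \]
It suffices to prove that $\sum_J\|S_Jf\|_2^2\lesssim\|f\|_2^2$, uniformly in the partitions.

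We have $|\pi(\bY,\bT)f|\lesssim\fS f$. So Lemma \ref{l:dom} and Lemma \ref{l:tree}(2) give
\[ |S_Jf|\lesssim\sum_{b\in B_J}M_b\fS(|f|+\fS f). \]
Thus each $S_J$ has norm $\lesssim1$ on $L^2$.

Next, assume that $J,\tilde J$ satisfy \eqref{sep}, and let $u,\tilde u\in L^2(\He)$. Write $u_{a,r}:=u\mathbf 1_{E_{J,a,r}}$, and let $u_{a,r}^\lambda$ be its component in the fibre $\lambda$. Use the same notation for $\tilde u$ and $\tilde J$. Then
\[ |\langle S_J^*u,S_{\tilde J}^*\tilde u\rangle|\lesssim\sum_{a,\tilde a}\int\sum_{r,\tilde r}\big\|P_{J,a,r}P^*_{\tilde J,\tilde a,\tilde r}\big\|_\lambda\,\|u_{a,r}^\lambda\|_2\,\|\tilde u_{\tilde a,\tilde r}^\lambda\|_2\,d\lambda. \]
Bound $\|u^\lambda_{a,r}\|_2$ by $(\sum_r\|u_{a,r}^\lambda\|_2^2)^{1/2}$, and similarly for $\tilde u$. By Lemma \ref{l:off}, Cauchy--Schwarz in $\lambda$, and the disjointness of the sets $E_{J,a,r}$, we obtain
\[ \|S_JS_{\tilde J}^*\|_{L^2\to L^2}\lesssim|V\cap J|\,|V\cap\tilde J|\,R^{-1/4}. \]
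Combined with Lemma \ref{l:tree}(3), this shows that
\[ \max_{J\in\cJ_i}\sum_{\tilde J\in\cJ_i}\|S_JS_{\tilde J}^*\|_{L^2\to L^2}\lesssim1+N^2R^{-1/4}=2. \]
By Schur's test, the operator matrix $(S_JS_{\tilde J}^*)$ is bounded on $\ell^2(L^2)$. This is equivalent to the desired inequality. \end{proof}

\subsection{The transition region}

\begin{proof}[Proof of \eqref{three} for $\mathcal M^{\rm low}$] Fix $J$, $a$, and $\lambda$. The symbol $\sigma^{\rm low}(\cdot,\lambda)$ vanishes unless $R^{-1}\le r^2h|\lambda|\le2R$. This leaves $\lesssim\log R$ values of $r$. For these, Lemma \ref{l:unc} gives
\[ \|A_{a,r}\,\sigma^{\rm low}(\bY,\bT)\|_\lambda\lesssim\|m(r\bZ_a)\chi(R^2rh\bY)\|_\lambda\lesssim(R^2r^2h|\lambda|)^{-1/2}\le R^{-1/2}. \]
There are at most $N$ pairs $(J,a)$ in one generation. Replacing all the suprema by square sums, we find
\[ \|\mathcal M^{\rm low}f\|_2^2\lesssim NR^{-1}(\log R)\|f\|_2^2\lesssim\|f\|_2^2.\qedhere \]
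\end{proof}

\begin{proof}[Proof of \eqref{three} for $\mathcal M^{\rm in}$] The symbol $\sigma^{\rm in}$ is supported in
\[ \{R^{-2}\le rh|\eta|\le2R^2,\ R^{-1}\le r^2h|\lambda|\le2R\}. \]
So, for fixed $(J,a,r)$, the function $\sigma^{\rm in}(\bY,\bT)f_{j,k}$ is non-zero for $\lesssim(\log R)^2$ pairs $(j,k)$. All these pairs satisfy $R^{-4}\le r2^{k-j}\le R^4$.

For such a pair, expand $\sigma^{\rm in}(\eta,\lambda)\tilde\psi(2^{-j}\eta)\tilde\psi(2^{-k}\lambda)$ in a Fourier series in $(2^{-j}\eta,2^{-k}\lambda)\in[-\pi,\pi]^2$. By \eqref{symb}, this gives
\[ \sigma^{\rm in}(\bY,\bT)f_{j,k}=\sum_{\nu\in\Z^2}c_\nu f_{j,k}^\nu,\qquad|c_\nu|\lesssim(1+|\nu|)^{-3}, \]
where $f_{j,k}^\nu(x,y,t):=f_{j,k}(x,\,y+2^{-j}\nu_1,\,t+2^{-k}\nu_2)$. The coefficients depend on $J,a,r,j,k$, but the bound for them does not. The function $f^\nu_{j,k}$ is $(j,k)$-localised, and has the same $L^p$-norm as $f_{j,k}$. Therefore
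\[ \mathcal M^{\rm in}f\lesssim(\log R)^2\sum_{\nu\in\Z^2}(1+|\nu|)^{-3}\sum_{|l|\le4\log_2R}\ \sup_{j,k}\,\max_{a\in V}\big|A_{a,2^{j-k+l}}f_{j,k}^\nu\big|. \]
By \eqref{supsum}, the hypothesis of Theorem \ref{t:red}, and \eqref{LP}, each supremum on the right has $\fX$-norm
\[ \le K\Big(\sum_{j,k}\|f_{j,k}\|_p^p\Big)^{1/p}\lesssim K\|f\|_p. \]
Summing over $l$ and $\nu$ completes the proof of \eqref{three}, and of Theorem \ref{t:red}. \end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{mainL2}] The lower bound was proved in Section \ref{s:sharp}. The upper bound follows from \eqref{box2} and the case $p=2$ of Theorem \ref{t:red}. \end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Fix $\epsilon>0$. By \eqref{box3}, the hypothesis of Theorem \ref{t:red} holds for $p=3$ with $K\lesssim_\epsilon N^{32\epsilon}\cN(V)^{1/4}$. Hence
\[ \cN(V)\lesssim_\epsilon(\log N)^4N^{32\epsilon}\cN(V)^{1/4}. \]
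Since $\cN(V)$ is finite and $\epsilon>0$ was arbitrary, we conclude that $\cN(V)\lesssim_\epsilon N^\epsilon$ for all $\epsilon>0$.

For $p>3$, Marcinkiewicz interpolation with the trivial $L^\infty$-bound gives \eqref{mainIneq}. For $1<p<3$, interpolate instead with the bound $\lesssim_{p_0}N^{1/p_0}$ on $L^{p_0}$, where $1<p_0<p$. This gives the exponent $\vartheta/p_0+\epsilon$, where
\[ \frac1p=\frac\vartheta{p_0}+\frac{1-\vartheta}3. \]
As $p_0\to1$, the number $\vartheta/p_0$ tends to $(3-p)/(2p)$. Finally, the case $p=3$ follows by interpolating between exponents slightly below and slightly above $3$. \end{proof}

\begin{proof}[Proof of Corollary \ref{corKim}] Let $V_\phi$ be the set of horizontal directions making the angles $\phi+\pi n/N$, $0\le n<N$, with $X$. Consider a rectangle $\mathcal R$ of diameter $r$. For $l\ge0$, the part of $\mathcal R$ at distance $\sim2^{-l}r$ from the origin lies in a double sector of radius $\lesssim2^{-l}r$ and half-angle $\alpha_l:=\min\{C2^l/N,\pi/2\}$, whose axis has a direction in $V_0$. This sector has area $\lesssim2^{-l}|\mathcal R|$. Integrating in polar coordinates gives
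\[ \mathcal K_Nf\lesssim\sum_{l\ge0}\frac{2^{-l}}{\alpha_l}\int_{-\alpha_l}^{\alpha_l}M_{V_\phi}f\,d\phi. \]
Now apply Minkowski's inequality and Theorem \ref{main}. \end{proof}

\appendix

\section{Two estimates for non-commuting multipliers}

Fix $\lambda\ne0$. For $u=(u_1,u_2)\in\R^2$, let $W(u)$ be the unitary operator induced on the fibre $\lambda$ by right translation by $\exp(u_1X+u_2Y)$. Thus $e^{is\bZ_a}=W(s,as)$ and $e^{is\bY}=W(0,s)$. The group law gives the Weyl relations
\begin{equation}\label{weyl}
W(u)W(v)=e^{i\lambda(u_2v_1-u_1v_2)/2}\,W(u+v).
\end{equation}
Both lemmas below are standard consequences of \eqref{weyl}, see \cite{Fo} for background. We include the proofs, since we need the dependence on the parameters.

\begin{lemma}\label{l:unc} Let $F_1,F_2$ be Schwartz functions, and let $\Delta$ be the Fourier transform of a measure of mass $\le1$. Then, for $a\ne\tilde a$ and $r,\tilde r>0$,
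\begin{align*}
\|F_1(r\bZ_a)\Delta(\bY)F_2(\tilde r\bZ_{\tilde a})\|_\lambda&\lesssim\|F_1\|_2\|F_2\|_2\,(|\lambda|\,|a-\tilde a|\,r\tilde r)^{-1/2},\\
\|F_1(r\bZ_a)F_2(\tilde r\bY)\|_\lambda&\lesssim\|F_1\|_2\|F_2\|_2\,(|\lambda|\,r\tilde r)^{-1/2}.
\end{align*}
\end{lemma}

\begin{proof} By \eqref{weyl} and the Stone--von Neumann theorem, the pair $(\bZ_a,\bZ_{\tilde a})$ is unitarily equivalent to a direct sum of copies of the pair $(x,-i\hbar\,\partial_x)$ on $L^2(\R)$, where $|\hbar|=|\lambda|\,|a-\tilde a|$. The same is true of $(\bZ_a,\bY)$, with $|\hbar|=|\lambda|$. The operator $F_1(rx)F_2(-i\tilde r\hbar\,\partial_x)$ has Hilbert--Schmidt norm
\[ (2\pi|\hbar|r\tilde r)^{-1/2}\|F_1\|_2\|F_2\|_2. \]
This proves the second estimate, and the first one for $\Delta\equiv1$.

In general, $\Delta(\bY)$ is an average of the unitary operators $e^{is\bY}$. By \eqref{weyl}, moving $e^{is\bY}$ to the right of $F_2(\tilde r\bZ_{\tilde a})$ only replaces $F_2$ by a translate, which has the same $L^2$-norm. \end{proof}

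\begin{lemma}\label{l:comm} For $n\in\{1,2,3\}$, let $F_n(\xi)=\int e^{is\xi}\nu_n(s)\,ds$, where $\int(1+|s|)|\nu_n(s)|\,ds\lesssim1$. Let $\varrho,L>0$, and assume that
\begin{equation}\label{vanish}
F_1\Big(\frac{\xi+a\eta}\varrho\Big)F_2\Big(\frac\eta L\Big)F_3\Big(\frac{\xi+\tilde a\eta}\varrho\Big)=0,\qquad(\xi,\eta)\in\R^2.
\end{equation}
Then
\[ \big\|F_1(\bZ_a/\varrho)\,F_2(\bY/L)\,F_3(\bZ_{\tilde a}/\varrho)\big\|_\lambda\lesssim|\lambda|\Big(\frac1{\varrho L}+\frac{|a-\tilde a|}{\varrho^2}\Big). \]
\end{lemma}

\begin{proof} Let $\nu:=\nu_1\otimes\nu_2\otimes\nu_3$. For $s\in\R^3$, write
\[ u(s):=\frac{s_1}\varrho(1,a)+\frac{s_2}L(0,1)+\frac{s_3}\varrho(1,\tilde a). \]
By \eqref{weyl}, the operator in question equals $\int e^{i\lambda\Phi(s)}W(u(s))\,\nu(s)\,ds$, where $\Phi$ is real and
\[ |\Phi(s)|\le\frac{|s_1s_2|+|s_2s_3|}{\varrho L}+\frac{|a-\tilde a|\,|s_1s_3|}{\varrho^2}. \]
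The Fourier transform of the push-forward of $\nu(s)\,ds$ under $u$ is the product in \eqref{vanish}. So this push-forward is zero, and $\int W(u(s))\,\nu(s)\,ds=0$. Subtracting this integral bounds the norm by $|\lambda|\int|\Phi|\,|\nu|$, and the lemma follows. \end{proof}

\end{document}
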